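\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newcommand\R{\mathbb R}
\newcommand\N{\mathbb N}
\newcommand\CL{\mathcal C_L}
\newcommand\norm[1]{\Vert #1\Vert}
\title{Differential equations without solutions\\ in every infinite dimensional Banach space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every infinite dimensional Banach space carries a bounded continuous vector field $f$ such that
$$x'=f(x)$$
has no solution on any interval. This was known for spaces with an infinite dimensional separable quotient. The field can be chosen so that $\chi(f(B))\le L(\chi(B))$, where $\chi$ is the Hausdorff measure of noncompactness and $L$ is any modulus which fails Osgood's condition, and this is optimal. In separable spaces, the construction gives the converse of Pazy's existence theorem for semilinear equations, and it withstands any prescribed continuous additive noise. A variant answers a question of Schechter on compact perturbations of $m$-dissipative operators.
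\end{abstract}

\section{Introduction}
In finite dimension, continuity of $f$ suffices for the local solvability of
\begin{equation}\label{eq:cauchy}
x'=f(t,x),\qquad x(0)=x_0 .
\end{equation}
This theorem of Peano was shown to fail in $c_0$ by Dieudonn\'e \cite{dieudonne}, in Hilbert space by Yorke \cite{yorke}, and in every infinite dimensional Banach space $E$ by Godunov \cite{godunov75}.

Failure at one initial point leaves room for a much weaker statement, called the \emph{weak form of Peano's theorem}: for every continuous $f:E\to E$, the equation
\begin{equation}\label{eq:auto}
x'=f(x)
\end{equation}
has at least one solution, on some interval and with some initial value. Godunov \cite{godunov74} found equations without any solution in Hilbert space. Shkarin \cite{shkarin} found them in every space having an infinite dimensional complemented subspace with an unconditional basis, with any prescribed non-Osgood modulus of continuity. H\'ajek and Johanis \cite{hajek-johanis} disproved the weak form in every space having an infinite dimensional separable quotient; see also \cite{barroso}. To reach all Banach spaces by their route, one would need a positive answer to the separable quotient problem of Banach and Mazur. As far as we know, whether the weak form fails in every infinite dimensional Banach space has remained an open problem.

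On the positive side, it has been known since Ambrosetti \cite{ambrosetti} and Szufla \cite{szufla} that existence is restored by a condition such as
\begin{equation}\label{eq:kamke}
\chi(f(B))\le L(\chi(B))\quad\text{for every bounded }B\subset E,
\end{equation}
where $\chi$ is a measure of noncompactness and $L$ satisfies a uniqueness criterion; see \cite{monch,koz}. For the semilinear equation
\begin{equation}\label{eq:semi}
x'=Ax+F(t,x),
\end{equation}
Pazy \cite{pazy} proved that no such condition is needed if $A$ generates a compact semigroup. One can also put the compactness on the perturbation, and consider
\begin{equation}\label{eq:diss}
u'\in Au+G(u)
\end{equation}
with $A$ $m$-dissipative and $G$ continuous and compact. Existence is known under additional hypotheses, for instance when the semigroup is equicontinuous \cite{gutman}. Bothe \cite{bothe} gave a counterexample with a multivalued $G$. For single valued $G$, Schechter \cite{schechter} raised the question of existence in general Banach spaces and left it open, even for linear $A$.

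Jakubowski, Kamenski\u\i\ and Raynaud de Fitte \cite{jkr} treated stochastic versions of \eqref{eq:semi} in the following way. They attach to Tonelli's delayed approximations a nondecreasing function of time, their measure of noncompactness. This function satisfies an integral inequality driven by $L$, so it vanishes, and a solution is obtained in the limit as a Young measure.

Here we show that the weak form of Peano's theorem fails in every infinite dimensional Banach space. More precisely, \eqref{eq:kamke} guarantees a solution of \eqref{eq:auto} if and only if $L$ satisfies Osgood's condition. We also show that, in a separable space, Pazy's hypothesis is necessary, and that Schechter's question has a negative answer.

The integral inequality allows a defect of compactness of size $r/2$ to become one of size $r$ in a time of order $r/L(r)$. We build a field which performs this step at every dyadic scale, with a delay resembling Tonelli's built into the equation. The level working at scale $2^{-n}$ reads an index, which tells how far out the state is visible at scale $2^{-n-1}$, and pushes the state in a direction of larger index. If Osgood's condition fails, infinitely many levels fit into any interval. A solution would then produce an infinite sequence of nonnegative indices which decreases by at least $1$ at each step. Each level pushes at most five coordinates at a time. This is why no quotient is needed: the Josefson--Nissenzweig theorem supplies enough coordinates. The use of a clock variable and of a dense set of bad times is taken from \cite{shkarin,hajek-johanis}, and the shift of indices recalls Kakutani's fixed point free map.

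This generality has a price. We control the measure of noncompactness of our fields, but not their modulus of continuity. Thus we do not extend Shkarin's result on moduli of continuity to all Banach spaces.

\section{Formulation of the problem, statement of the results}

\subsection*{Notations}
Banach spaces are real, intervals have positive length, and $\N=\{1,2,\dots\}$. We denote by $S$ a $C_0$-semigroup on a Banach space $E$, and by $A$ its generator. We fix an enumeration $(q_j)_{j\in\N}$ of the rationals, and we set $r_n=2^{-n}$. We use two cut-off functions. The first is
$$\phi(s)=\min\{1,\max\{0,2s-1\}\},$$
which is $2$-Lipschitz, vanishes for $s\le1/2$ and equals $1$ for $s\ge1$. The second is a continuous function $\psi:\R\to[0,1]$ which equals $1$ on $[0,3]$ and vanishes outside $(-1,4)$. For each $s$, at most five integers $k$ satisfy $\psi(k-s)\ne0$.

\subsection*{Measures of noncompactness}
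For a bounded set $B\subset E$, let
$$\chi(B)=\inf\{r>0;\ B\text{ has a finite $r$-net in }E\}.$$
Recall that $\chi$ is monotone, subadditive, positively homogeneous and invariant under passage to the closed convex hull. It vanishes exactly on relatively compact sets. Since orbits of $S$ over compact intervals are compact,
\begin{equation}\label{eq:orbit}
\chi\bigl(S([0,T])B\bigr)\le \sup_{t\le T}\norm{S(t)}\ \chi(B).
\end{equation}

A \emph{modulus} is a continuous nondecreasing function $L:[0,\infty)\to[0,\infty)$ which vanishes only at $0$. It satisfies \emph{Osgood's condition} if $\int_0^1dr/L(r)=\infty$. We denote by $\CL$ the class of bounded continuous maps $F:\R\times E\to E$ such that
$$\chi\bigl(F(\R\times B)\bigr)\le L(\chi(B))\quad\text{for every bounded }B\subset E.$$

\subsection*{Mild solutions and weak solutions}
Let $z\in C([a,b];E)$. We call $x\in C([a,b];E)$ a \emph{mild solution of \eqref{eq:semi} perturbed by $z$} if $y=x-z$ satisfies
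\begin{equation}\label{eq:mild}
y(t)=S(t-a)y(a)+\int_a^tS(t-s)F(s,x(s))\,ds,\qquad a\le t\le b.
\end{equation}
This property passes to subintervals. For $z=0$ we get the usual mild solutions, and if moreover $A=0$ we get classical solutions.

Suppose that $E$ is separable. On a stochastic basis $(\Omega,\mathcal F,(\mathcal F_t),\mathrm P)$ satisfying the usual conditions, let $\xi$ be $\mathcal F_0$-measurable and let $Z$ be a continuous adapted $E$-valued process with $Z_0=0$. A typical example is a stochastic convolution $Z_t=\int_0^tS(t-s)\,dW_s$. Consider
\begin{equation}\label{eq:sde}
X_t=S(t)\xi+\int_0^tS(t-s)F(s,X_s)\,ds+Z_t,\qquad 0\le t\le T.
\end{equation}
In the spirit of \cite{jkr}, a \emph{weak mild solution} of \eqref{eq:sde} is a Young measure, that is, a measurable family $(\mu_\omega)$ of probabilities on $C([0,T];E)$, with two properties. First, for almost every $\omega$, $\mu_\omega$ is carried by the solutions of \eqref{eq:sde} with data $\xi(\omega),Z(\omega)$. Second, $\omega\mapsto\mu_\omega(D)$ is $\mathcal F_t$-measurable whenever the Borel set $D$ depends only on the path up to time $t$.

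\subsection*{Hypotheses}
\begin{description}
\item[(HS)] There are $\delta>0$ and a weak$^*$ null sequence $(x_i^*)$ in the unit ball of $E^*$ such that
$c:=\inf_i\norm{x_i^*\circ S(2\delta)}>0$.
\item[(HL)] $L$ is a modulus and $\int_0^1dr/L(r)<\infty$.
\item[(HK)] $(K_m)_{m\in\N}$ is an increasing sequence of compact subsets of $E$.
\end{description}
The Josefson--Nissenzweig theorem \cite{josefson,nissenzweig} states that the dual of any infinite dimensional Banach space contains a weak$^*$ null sequence of norm one functionals. Thus (HS) holds whenever $A=0$ and $\dim E=\infty$.

\subsection*{Main result and corollaries}
All proofs are in Section \ref{sect:proofs}.

\begin{theo}[Main result]\label{theo:main}
Let $E$ be an infinite dimensional Banach space and let $L$ be a modulus.
\begin{enumerate}
\item[(a)] If $L$ satisfies Osgood's condition, then, for every bounded continuous $f:E\to E$ satisfying \eqref{eq:kamke}, Equation \eqref{eq:auto} has a solution on any $[0,T]$ with any initial value.
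\item[(b)] Otherwise, there is a bounded continuous $f:E\to E$ satisfying \eqref{eq:kamke} such that \eqref{eq:auto} has no solution on any interval.
\end{enumerate}
In particular, the weak form of Peano's theorem holds in a Banach space if and only if the space is finite dimensional.
\end{theo}

Part (a) is classical. Part (b) is deduced from the following statement.

\begin{theo}[Semilinear equations without solutions]\label{theo:semi}
Under Hypotheses {\rm(HS)}, {\rm(HL)} and {\rm(HK)}, there is $F\in\CL$ with the following property. For every interval $[a,b]$, every $m$ and every continuous $z:[a,b]\to K_m$, Equation \eqref{eq:semi} has no mild solution on $[a,b]$ perturbed by $z$.
\end{theo}

\begin{cor}[Converse of Pazy's theorem]\label{cor:pazy}
If $E$ is separable, the following are equivalent.
\begin{enumerate}
\item[(i)] $S(t)$ is compact for every $t>0$.
\item[(ii)] For every continuous $F$, Equation \eqref{eq:semi} has a local mild solution for every initial condition.
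\item[(iii)] For every bounded continuous $F$, Equation \eqref{eq:semi} has a mild solution on some interval.
\end{enumerate}
\end{cor}

Stochastic equations without solutions in Hilbert space are discussed in \cite{bogachev}. The next result gives the exact threshold, for arbitrary continuous noise.

\begin{cor}[Additive noise]\label{cor:noise}
Let $E$ be separable, let $S(t)$ be noncompact for some $t>0$, and let $L$ be a modulus. If $L$ satisfies Osgood's condition, then \eqref{eq:sde} has a weak mild solution for every $F\in\CL$. Otherwise there is $F\in\CL$, depending only on $S$, $L$ and the law of $Z$, such that, almost surely, \eqref{eq:semi} has no mild solution perturbed by $Z$ on any subinterval of $[0,T]$.
\end{cor}

In the last statement, mild solutions are those of nonlinear semigroup theory, namely uniform limits of implicit Euler schemes.

\begin{prop}[Compact perturbations]\label{prop:schechter}
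There are a separable Banach space $Y$, a linear $m$-dissipative operator $A$ in $Y$, and a continuous map $G:Y\to Y$ with relatively compact range, such that \eqref{eq:diss} has no mild solution on any interval.
\end{prop}

\section{Preliminary results}

\subsection*{Tonelli's scheme}
We first recall the positive argument (compare \cite{jkr,koz}).

\begin{lem}[Compactness of the approximations]\label{lem:tonelli}
Let $L$ satisfy Osgood's condition, and let $F\in\CL$, $x_0\in E$ and $z\in C([a,b];E)$. Define $x_n$ step by step by
$$x_n(t)=z(t)+S(t-a)x_0+\int_a^tS(t-s)F\bigl(s,x_n((s-\tfrac1n)\vee a)\bigr)\,ds .$$
Then $(x_n)$ is relatively compact in $C([a,b];E)$, and each of its cluster points is a mild solution perturbed by $z$, with $y(a)=x_0$.
\end{lem}

\begin{proof}
The set $\Lambda(t)=\{x_n(s);\ n\in\N,\ a\le s\le t\}$ is bounded, and $\Psi(t)=\chi(\Lambda(t))$ is nondecreasing. For any partition $a=s_0<\dots<s_N=t$,
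$$\Lambda(t)\subset K+\sum_{i=1}^N(s_i-s_{i-1})\,\overline{\rm co}\Bigl(\{0\}\cup S([0,b-a])F(\R\times\Lambda(s_i))\Bigr),$$
where $K=z([a,b])+S([0,b-a])x_0$ is compact. Apply $\chi$, use \eqref{eq:orbit}, and refine the partition. We get
\begin{equation}\label{eq:ineq}
\Psi(t)\le\sup_{s\le b-a}\norm{S(s)}\int_a^tL(\Psi(s))\,ds,
\end{equation}
so $\Psi=0$ by Osgood's lemma. Hence $\Lambda(b)$ and $F([a,b]\times\Lambda(b))$ are relatively compact. As $S(h)v\to v$ uniformly on compact sets when $h\to0$, the sequence $(x_n)$ is equicontinuous. Ascoli's theorem and dominated convergence finish the proof.
\end{proof}

\subsection*{Moving coordinates}
\begin{lem}[Noncompact semigroups]\label{lem:HS}
If $E$ is separable and $S(2\delta)$ is not compact, then {\rm(HS)} holds.
\end{lem}

\begin{proof}
By Schauder's theorem, $S(2\delta)^*$ is not compact. So there is a sequence $(y_i^*)$ in the unit ball of $E^*$ such that $\inf_{i\ne m}\norm{(y_i^*-y_m^*)\circ S(2\delta)}>0$. Passing to a subsequence, we may assume that it is weak$^*$ convergent. Take $x_i^*=(y_i^*-y_{i+1}^*)/2$.
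\end{proof}

For the rest of this section we assume (HS) and (HK), and we set
$$M=\sup_{t\le2\delta}\norm{S(t)}\ge1,\qquad J_j=[q_j-\delta,q_j+\delta].$$
We write $p=(j,n,k)$ and $p'=(j',n',k')$ for elements of $\N^3$. We shall use several times that a bounded weak$^*$ null sequence tends to $0$ uniformly on compact sets.

\begin{lem}[A biorthogonal family]\label{lem:bio}
There are $u_p\in E$ and $\ell_p\in E^*$, $p\in\N^3$, such that
\begin{enumerate}
\item[(i)] $\norm{\ell_p}\le2$ and $\norm{u_p}\le3/c$;
\item[(ii)] if $|q_j-q_{j'}|\le2\delta$, then $\ell_p\bigl(S(2\delta+q_j-q_{j'})u_{p'}\bigr)$ equals $1$ for $p=p'$ and $0$ for $p\neq p'$;
\item[(iii)] for fixed $j$ and $n$, $\ell_{j,n,k}\to0$ weak$^*$ as $k\to\infty$;
\item[(iv)] $|\ell_{j,n,k}(v)|\le r_n/(2k)$ for all $v\in S([0,2\delta])K_n$.
\end{enumerate}
\end{lem}

\begin{proof}
Enumerate $\N^3$ and proceed by induction. Let $p$ be the $s$-th triple. Let $V\subset E$ and $V'\subset E^*$ be the finite dimensional spaces spanned, respectively, by
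$$S(2\delta+q_j-q_{j'})u_{p'}\qquad\text{and}\qquad\ell_{p'}\circ S(2\delta+q_{j'}-q_j),$$
where $p'$ runs over the earlier triples with $|q_j-q_{j'}|\le2\delta$.

Let $P$ be a bounded projection onto $V$, and let $\lambda_i=x_i^*\circ(I-P)$. Then $\lambda_i$ vanishes on $V$. Since $P$ has finite rank, $\norm{\lambda_i-x_i^*}\to0$. Thus $y_i^*=\lambda_i\circ S(2\delta)$ is weak$^*$ null and $\liminf\norm{y_i^*}\ge c$.

We claim that $d:=\liminf{\rm dist}(y_i^*,V')\ge c/2$. Along a subsequence there are $w_i^*\in V'$ with $\norm{y_i^*-w_i^*}\to d$, and we may assume that $w_i^*\to w^*$ in norm. As $y_i^*-w_i^*\to-w^*$ weak$^*$, we have $\norm{w^*}\le d$. Hence $c\le d+\norm{w^*}\le2d$.

By the Hahn--Banach theorem, ${\rm dist}(y_i^*,V')$ is the norm of the restriction of $y_i^*$ to $H=\bigcap_{v^*\in V'}\ker v^*$. Choose $i\ge s$ so large that this norm exceeds $c/3$, that $\norm{\lambda_i-x_i^*}\le1/s$, and that $\lambda_i$ satisfies the bound in (iv). Set $\ell_p=\lambda_i$, and choose $u_p\in H$ with $\norm{u_p}\le3/c$ and $y_i^*(u_p)=1$. This gives (i), (ii) and (iv). Property (iii) follows from $i\ge s$ and $\norm{\ell_p-x_i^*}\le1/s$.
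\end{proof}

For $t\in J_j$, we set
$$\ell_p^t=\ell_p\circ S(q_j+\delta-t),\qquad u_p^t=S(t-q_j+\delta)u_p .$$
Then $\norm{\ell_p^t}\le2M$ and $\norm{u_p^t}\le3M/c$. By (ii), for $t\in J_j\cap J_{j'}$,
\begin{equation}\label{eq:bio}
\ell_p^t(u_{p'}^t)=1\ \text{ if }p=p',\qquad\ell_p^t(u_{p'}^t)=0\ \text{ if }p\ne p'.
\end{equation}

\subsection*{The index of a point}
For $t\in J_j$ and $x\in E$, we define the \emph{index of $x$ at scale $r_n$} by
$$\sigma_{j,n}(t,x)=\sup_{k\in\N}\ k\,\phi\bigl(|\ell_{j,n,k}^t(x)|/r_n\bigr).$$

\begin{lem}[The index and the measure of noncompactness]\label{lem:index}
\leavevmode
\begin{enumerate}
\item[(i)] If $B$ is bounded and $\chi(B)<r_n/(4M)$, then $\sigma_{j,n}$ is bounded on $J_j\times B$.
\item[(ii)] $\sigma_{j,n}$ is finite, nonnegative and continuous on $J_j\times E$.
\item[(iii)] If $|\ell_{j,n,k}^t(x)|\ge r_n$, then $\sigma_{j,n}(t,x)\ge k$.
\item[(iv)] If $v\in K_n$, then $|\sigma_{j,n}(t,x+v)-\sigma_{j,n}(t,x)|\le1$.
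\end{enumerate}
\end{lem}

\begin{proof}
Let $V$ be a finite $\rho$-net of $B$, with $\rho<r_n/(4M)$. For $t\in J_j$ and $x\in B$,
$$|\ell_{j,n,k}^t(x)|\le2M\rho+\sup\{|\ell_{j,n,k}(v)|;\ v\in S([0,2\delta])V\}.$$
By Lemma \ref{lem:bio}(iii), the right hand side is less than $r_n/2$ for all $k$ beyond some $N$. So, on $J_j\times B$, only the first $N$ terms of the supremum can be nonzero. This proves (i). It also proves (ii), by taking for $B$ a small ball. Assertion (iii) is immediate. For (iv), Lemma \ref{lem:bio}(iv) shows that adding $v$ changes the $k$-th term by at most $k\cdot(2/r_n)\cdot r_n/(2k)=1$.
\end{proof}

\section{Proof of the main results}\label{sect:proofs}

\begin{proof}[Proof of Theorem \ref{theo:semi}]
\emph{First step: construction of $F$.}
Set $C=15M/c$ and
$$\rho_n=\frac{r_{n+1}}{4M},\qquad v_{j,n}=\frac{2^{-j}L(\rho_n)}{C},\qquad\tau_{j,n}=\frac{4r_n}{v_{j,n}} .$$
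Here $v_{j,n}$ will be the speed of level $n$, and $\tau_{j,n}$ the length of each of its two working periods. Since $r_n=16M(\rho_n-\rho_{n+1})$ and $L$ is nondecreasing,
$$\tau_{j,n}\le2^{j+6}CM\int_{\rho_{n+1}}^{\rho_n}\frac{dr}{L(r)} .$$
By (HL), $d_{j,n}=\sum_{m\ge n}\tau_{j,m}$ is finite and decreases to $0$ as $n\to\infty$. Choose $n_j$ with $d_{j,n_j}<\delta$. For $n\ge n_j$, consider the two intervals
$$I_{j,n}^-=[q_j-d_{j,n},\,q_j-d_{j,n+1}],\qquad I_{j,n}^+=[q_j+d_{j,n+1},\,q_j+d_{j,n}].$$
They have length $\tau_{j,n}$ and lie in the interior of $J_j$. Both intervals of level $n+1$ lie between $I_{j,n}^-$ and $I_{j,n}^+$.

Let $\beta_{j,n}:\R\to[0,1]$ be the continuous function whose graph is a tent of height $1$ over each of $I_{j,n}^\pm$, and which vanishes elsewhere. For $t\in J_j$ and $s\ge0$, let
$$w_{j,n}(t,s)=\sum_{k\in\N}\psi(k-s)\,u_{j,n,k}^t .$$
This function is continuous, and $\norm{w_{j,n}}\le C$. We define
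$$F_{j,n}(t,x)=v_{j,n}\,\beta_{j,n}(t)\,w_{j,n}\bigl(t,\sigma_{j,n+1}(t,x)\bigr)$$
for $t\in J_j$, and $F_{j,n}(t,x)=0$ for $t\notin J_j$. Finally,
$$F_j=\sum_{n\ge n_j}F_{j,n},\qquad F=\sum_{j\in\N}F_j .$$

\medskip
\emph{Second step: $F$ belongs to $\CL$.}
Each $F_{j,n}$ is continuous by Lemma \ref{lem:index}(ii), and $\norm{F_{j,n}}\le2^{-j}L(\rho_n)$. For fixed $j$ and $t$, at most one of the numbers $\beta_{j,n}(t)$ is nonzero. Hence both series converge uniformly, $\norm{F_j}\le2^{-j}L(1)$, and $F$ is bounded and continuous.

Let $B$ be bounded and let $\rho>\chi(B)$. Only finitely many $n$ satisfy $\rho_n\ge\rho$. For these $n$, Lemma \ref{lem:index}(i) shows that $\sigma_{j,n+1}$ is bounded on $J_j\times B$, so $F_{j,n}(\R\times B)$ is relatively compact. The sum of the other terms of $F_j$ has norm at most $2^{-j}L(\rho)$. Therefore, for every $N$,
$$\chi\bigl(F(\R\times B)\bigr)\le\sum_{j\le N}2^{-j}L(\rho)+2^{-N}L(1).$$
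Let $N\to\infty$, and then $\rho\downarrow\chi(B)$.

\medskip
\emph{Third step: there is no solution.}
Suppose that $x=y+z$ satisfies \eqref{eq:mild} on $[a,b]$, with $z([a,b])\subset K_m$. Choose $j$ with $a<q_j<b$. Passing to a subinterval, we may assume that $[a,b]\subset J_j$, still with $a<q_j<b$. From now on we omit $j$. Fix $n_0\ge\max\{m,n_j\}$ such that $I_n^\pm\subset[a,b]$ for all $n\ge n_0$.

For $n\ge n_0$ and $k\in\N$, set $\eta_{n,k}(t)=\ell_{n,k}^t(y(t))$. Apply $\ell_{n,k}^t$ to \eqref{eq:mild}. For $s\le t$ we have $\ell_{n,k}^t\circ S(t-s)=\ell_{n,k}^s$, so \eqref{eq:bio} gives
\begin{equation}\label{eq:eta}
\eta_{n,k}(t)=\eta_{n,k}(a)+v_n\int_a^t\beta_n(s)\,\psi\bigl(k-\sigma_{n+1}(s,x(s))\bigr)\,ds .
\end{equation}
Thus $\eta_{n,k}$ is nondecreasing, and it varies only on $I_n^-\cup I_n^+$. Define
$$N_n=\max\bigl\{\sigma_n(a,y(a)),\ \sigma_n(b,y(b))\bigr\}\in[0,\infty).$$

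Fix $n\ge n_0$. The interval $I_n^-$ precedes both intervals of level $n+1$, and $I_n^+$ follows them. Hence each function $\eta_{n+1,k}$ equals $\eta_{n+1,k}(a)$ on $I_n^-$ and equals $\eta_{n+1,k}(b)$ on $I_n^+$. The index $\sigma_{n+1}(s,y(s))$ depends only on the numbers $\eta_{n+1,k}(s)$, $k\in\N$. So it is identically equal to $N_{n+1}$ on at least one of $I_n^\pm$, which we call $I$. By Lemma \ref{lem:index}(iv),
$$|\sigma_{n+1}(s,x(s))-N_{n+1}|\le1\qquad(s\in I).$$

Take $k=\lceil N_{n+1}\rceil+1$. For $s\in I$, the number $k-\sigma_{n+1}(s,x(s))$ lies in $[0,3]$, where $\psi=1$. The integrand in \eqref{eq:eta} is nonnegative, so
$$\eta_{n,k}(b)-\eta_{n,k}(a)\ge v_n\int_I\beta_n(s)\,ds=\frac{v_n\tau_n}2=2r_n .$$
Consequently $|\eta_{n,k}(a)|\ge r_n$ or $|\eta_{n,k}(b)|\ge r_n$. By Lemma \ref{lem:index}(iii),
$$N_n\ge k\ge N_{n+1}+1 .$$
This holds for all $n\ge n_0$. So $N_{n_0}\ge i$ for every integer $i$, which is absurd.
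\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Part (a) is Lemma \ref{lem:tonelli} with $A=0$ and $z=0$.

For (b), choose $e\in E$ and $e^*\in E^*$ with $\norm e=\norm{e^*}=e^*(e)=1$. Let $H=\ker e^*$ and $Px=x-e^*(x)e$, so that $\norm P\le2$. The space $H$ is infinite dimensional, so (HS) holds in $H$ for $A=0$. Apply Theorem \ref{theo:semi} in $H$, with $K_m=\{0\}$ and the modulus $r\mapsto L(r/2)$, which satisfies (HL). We obtain $F:\R\times H\to H$, and we set
$$f(x)=e+F\bigl(e^*(x),Px\bigr).$$
The field $f$ is bounded and continuous. If $\chi_H$ denotes the measure of noncompactness computed in $H$, then
$$\chi(f(B))\le\chi_H\bigl(F(\R\times PB)\bigr)\le L\bigl(\chi_H(PB)/2\bigr)\le L(\chi(B)).$$

Suppose that $x$ solves \eqref{eq:auto} on an interval. Then $(e^*(x))'=1$, so after a translation of time we have $e^*(x(t))=t$. But then $y=Px$ solves $y'=F(t,y)$ in $H$, a contradiction.

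The last assertion follows from (b) with $L(r)=\sqrt r$ and from Peano's theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pazy}]
The implication (i)$\Rightarrow$(ii) is Pazy's theorem \cite{pazy}, and (ii)$\Rightarrow$(iii) is trivial. If (i) fails, then (HS) holds by Lemma \ref{lem:HS}. Theorem \ref{theo:semi}, with $L(r)=\sqrt r$ and $K_m=\{0\}$, shows that (iii) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:noise}]
Assume first that $L$ fails Osgood's condition. The law of $Z$ is carried by an increasing union of compact subsets $\mathcal K_m$ of $C([0,T];E)$. Apply Lemma \ref{lem:HS} and Theorem \ref{theo:semi}, with the compact sets $K_m=\{z(t);\ z\in\mathcal K_m,\ t\le T\}$.

Assume now Osgood's condition. The passage to the limit follows \cite{jkr}. Let $X^n$ be the approximations of Lemma \ref{lem:tonelli} with data $\xi(\omega),Z(\omega)$. They are adapted, and $\{X^n(\omega);\ n\in\N\}$ is relatively compact for each $\omega$. By separability, for any $\varepsilon>0$ and $k\in\N$, there is a finite subset of $C([0,T];E)$ which is a $1/k$-net of this random set with probability at least $1-\varepsilon2^{-k}$. Hence $(X^n)$ is tight.

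By Prohorov's criterion for Young measures \cite{crv}, there is a Young measure $\mu$ such that, along a subsequence,
$$\mathbf E\,g(\cdot,X^n)\to\mathbf E\int g(\cdot,x)\,\mu_\cdot(dx)$$
for every bounded $g(\omega,x)$ which is measurable in $\omega$ and continuous in $x$. Let $g(\omega,x)$ be the minimum of $1$ and of the uniform distance between the two sides of \eqref{eq:sde}, evaluated at $X=x$. By Lemma \ref{lem:tonelli}, $g(\omega,X^n(\omega))\to0$. So $\mu_\omega$ is almost surely carried by solutions.

Finally, let $h$ be a bounded continuous function of the path up to time $t$. Then $\mu_\cdot(h)$ is a weak limit in $L^2$ of the variables $h(X^n)$, so it is $\mathcal F_t$-measurable. A monotone class argument gives the same for indicator functions.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:schechter}]
We use the same descent. The coordinates are now Fourier coefficients of a scalar input, whose history is stored by a transport equation.

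\medskip
\emph{First step: the operator.}
Let $V=\R\times L^1(0,\infty)$, with the sum norm. Consider the operator, familiar from age structured population models,
$$A_0(0,\varphi)=(-\varphi(0),-\varphi'),\qquad D(A_0)=\{0\}\times W^{1,1}(0,\infty).$$
For $\lambda>0$, the equation $(I-\lambda A_0)(0,\varphi)=(\alpha,g)$ has the unique solution
$$\varphi(x)=\frac\alpha\lambda e^{-x/\lambda}+\frac1\lambda\int_0^xe^{-(x-s)/\lambda}g(s)\,ds,$$
and $\norm\varphi_1\le|\alpha|+\norm g_1$. So $A_0$ is $m$-dissipative. The same is true of $A=0\oplus A_0\oplus A_0\oplus\cdots$ in $Y=\R\times\ell^1(V)$, with the sum norm.

\medskip
\emph{Second step: the perturbation.}
Let $I_{j,n}=[q_j+2^{-n-1},q_j+2^{-n}]$. The functions
$$e_{j,n,k}(\theta)=\sin\bigl(2^{n+1}k\pi(\theta-q_j)\bigr),\qquad k\in\N,$$
vanish at the ends of $I_{j,n}$. They are orthogonal in $L^2(I_{j,n})$, with squared norm $2^{-n-2}$. For $\theta\in I_{j,n}$ and $\varphi\in L^1(0,\infty)$, set
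\begin{align*}
\gamma_{j,n,k}(\theta,\varphi)&=2^{j+2n+4}\int_{I_{j,n+1}}\varphi(\theta-s)\,e_{j,n+1,k}(s)\,ds,\\
\kappa_{j,n}(\theta,\varphi)&=\sup_k\ k\,\phi\bigl(|\gamma_{j,n,k}(\theta,\varphi)|\bigr),\\
g_j(\theta,\varphi)&=2^{-j-n}\sum_k\psi\bigl(k-\kappa_{j,n}(\theta,\varphi)\bigr)\,e_{j,n,k}(\theta).
\end{align*}
Set $g_j(\theta,\varphi)=0$ if $\theta\notin\bigcup_nI_{j,n}$.

By the Riemann--Lebesgue lemma and the continuity of translations in $L^1$, the map $(\theta,\varphi)\mapsto(\gamma_{j,n,k})_k$ is continuous with values in $c_0$. Hence $\kappa_{j,n}$ is locally a maximum of finitely many continuous functions. On $I_{j,n}$ we have $|g_j|\le5\cdot2^{-j-n}$, and $g_j$ vanishes at both ends. So $g_j$ is continuous on $\R\times L^1(0,\infty)$. Therefore
$$G\bigl(\theta,(\alpha_j,\varphi_j)_j\bigr)=\bigl(1,(g_j(\theta,\varphi_j),0)_j\bigr)$$
is continuous from $Y$ to $Y$, and its range is relatively compact.

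\medskip
\emph{Third step: there is no solution.}
Let $u=(\theta,(\alpha_j,\varphi_j)_j)$ be a mild solution on $[a,b]$. Summing the Euler scheme and using the closedness of $A$, we get $\int_a^tu\in D(A)$ and
$$u(t)=u(a)+A\int_a^tu(s)\,ds+\int_a^tG(u(s))\,ds .$$
After a translation of time, $\theta(t)=t$. Choose $j$ with $a<q_j<b$, and write $\varphi=\varphi_j$ and $h(t)=g_j(t,\varphi(t))$. Then $\alpha_j=0$, and $\Phi(t)=\int_a^t\varphi(s)\,ds\in W^{1,1}(0,\infty)$ satisfies
$$\Phi(t)(0)=\int_a^th(s)\,ds,\qquad\varphi(t)=\varphi(a)-\partial_x\Phi(t).$$
Integration by parts gives, for $\zeta\in C_c^\infty(\R)$,
$$\frac d{ds}\langle\varphi(s),\zeta\rangle=h(s)\zeta(0)+\langle\varphi(s),\zeta'\rangle .$$
Hence $\frac d{ds}\langle\varphi(s),\zeta(\cdot+t-s)\rangle=h(s)\zeta(t-s)$. Integrating over $[a,t]$, with $\zeta$ supported in $(0,t-a)$, we find
$$\varphi(t)(x)=h(t-x)\quad\text{for almost every }x\in(0,t-a).$$

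Let $n$ be so large that $I_{j,n}\subset[a,b]$. For $t\in I_{j,n}$,
$$\gamma_{j,n,k}(t,\varphi(t))=2^{j+2n+4}\int_{I_{j,n+1}}h(s)\,e_{j,n+1,k}(s)\,ds,$$
which does not depend on $t$. So $\kappa_{j,n}(t,\varphi(t))$ is a constant $N_n\in[0,\infty)$ on $I_{j,n}$. The same holds at level $n+1$, which gives
$$h=2^{-j-n-1}\sum_k\psi(k-N_{n+1})\,e_{j,n+1,k}\quad\text{on }I_{j,n+1}.$$
By orthogonality, $\gamma_{j,n,k}(t,\varphi(t))=\psi(k-N_{n+1})$ on $I_{j,n}$. Taking $k=\lceil N_{n+1}\rceil+1$, we obtain $N_n\ge N_{n+1}+1$ for all large $n$, which is impossible.
\end{proof}

\begin{rem}
The operator in Proposition \ref{prop:schechter} is not densely defined, as in the setting of \cite{schechter}. For a linear example this cannot be avoided: a densely defined linear $m$-dissipative operator generates a $C_0$-semigroup, and Lemma \ref{lem:tonelli} then gives a solution.

Theorem \ref{theo:main} also holds for the Kuratowski measure of noncompactness $\alpha$, because $\chi\le\alpha\le2\chi$ and Osgood's condition is insensitive to constant factors, inside or outside $L$. We do not know whether its part (b) holds in every infinite dimensional Banach space with a uniformly continuous field.
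\end{rem}

\end{document}
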